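# Beyond the dipole: measuring the full orientation distribution of LIGO-Virgo binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to measure the absolute alignment of binary black holes without the dipolar model used so far. For quadrupolar signals in Gaussian noise, we prove that the two LIGO detectors alone determine the entire distribution of angular-momentum directions, together with the entire sky distribution. This holds at finite signal-to-noise ratio, under selection, and with an unknown distribution of masses, spins and distances. We characterize exactly the detector pairs with this property, and construct a population-independent test that eventually detects every smooth anisotropy. For the LIGO-Virgo network, we also show that the best attainable error on a multipole of degree $\ell$ from $n$ detections scales as $\ell^{3/2}/\sqrt n$, and we give an estimator that maps the distribution at the minimax rate. The results are analytic; we do not reanalyze strain data.

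## I. Introduction

Catalogs of binary black holes (BBHs) can test whether space has a preferred direction, both through the source locations $\hat N$ and through the directions $\hat J$ of the total angular momenta. Isi, Farr and Varma [1] introduced the second test. They fitted a dipole to each distribution, fixed the astrophysical population, and found 57 signals to be consistent with isotropy.

A dipole leaves out some natural forms of alignment. Suppose that binaries couple to a background polar vector $\vec a$ in a way that conserves parity. Since $\hat J$ is an axial vector, reflection in a plane containing $\vec a$ reverses $\hat J\cdot\vec a$. The distribution of $\hat J$ is then even and has no dipole, however strong the alignment.

Higher multipoles of $\hat N$ have been constrained under the assumption of random orientations [2–4], and inclinations relative to Earth were studied in Ref. [5]. The closest work on higher multipoles of $\hat J$ is that of Seto [6] and of Seto and Liu [7], for Galactic binaries in LISA. They showed that all multipoles can be recovered from a full-sky sample if each source's location is known and its orientation is known up to the fourfold degeneracy of the polarization angle. Ground-based catalogs are far from this limit. They are noisy and shaped by selection. Many of their events are seen by only two detectors, which cannot fix either direction from a quadrupolar signal even without noise.

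We show that two detectors nevertheless determine both distributions completely, and we find the optimal precision for three. The first result uses a caustic that face-on binaries create in the distribution of time delays and amplitude ratios. The underlying Jacobian singularity at circular polarization is known [8], as is the role of face-on sources in localization [9,10]. To our knowledge, it has not been used to invert for a population.

Section II sets out the model and Sec. III the detector geometry. Section IV contains the results, Sec. V checks them and discusses their scope, and Sec. VI concludes. The appendices complete the proofs.

## II. Method

### A. Orientation and signal model

We draw $\hat N$ and $\hat J$ independently from densities $p_N$ and $p_J$ relative to the uniform measure, so that isotropy means $p_N=p_J=1$. We assume only that both are positive, that $p_N$ is $C^1$ and that $p_J$ is $C^2$. The model of Ref. [1] is the special case $p_N=1+\vec v_N\cdot\hat N$, $p_J=1+\vec v_J\cdot\hat J$.

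Detector $a$ sits at $\vec x_a$, has perpendicular arms $\hat X_a,\hat Y_a$, and has response tensor $D_a=(\hat X_a\hat X_a-\hat Y_a\hat Y_a)/2$. We set the speed of light to one and take $\vec x_1=-\vec x_2=\vec b/2\ne0$. For a right-handed orthonormal triad $(\hat e_1,\hat e_2,\hat N)$, define $m=\hat e_1+i\hat e_2$ and $F_a=D_a\!:\!mm=F_{a+}+iF_{a\times}$.

Let $(\iota,\psi)$ be the polar and azimuthal angles of $\hat J$ in this triad. The quadrupolar signal of a nonprecessing binary is

$$
s_a(f)=h(f)\,A_a\,e^{-2\pi if\,\vec x_a\cdot\hat N},\qquad
A_a=F_a\cos^4\tfrac\iota2\,e^{-2i\psi}+F_a^*\sin^4\tfrac\iota2\,e^{2i\psi}. \tag{1}
$$

We keep finitely many frequencies. They include two, $f_1$ and $f_2$, whose difference times any baseline is less than $1/2$.

### B. Astrophysical population

The function $h$ carries the masses, spins, distance, arrival time and orbital phase. We draw it, independently of $\hat N$ and $\hat J$, from an unknown distribution $\mu$. We require only that the overall phase of $h$ be uniform and that $h(f_1)h(f_2)\neq0$. No model of the phase evolution is needed.

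For the precision estimates alone, we also assume that

$$
c\,x^{-3}\le\mu(|h|>x)\le C\,x^{-3}\ \text{ for large }x,\qquad |h(f_1)|,\,|h(f_2)|\ge c\,|h| . \tag{2}
$$

The first condition is the usual count of nearby sources in Euclidean space [11]. The second says that every source radiates in band. Throughout, $c$ and $C$ are positive constants that may change from line to line but never depend on $n$ or on the multipole degree.

### C. Noise and selection

The data are $d=s+\xi$. We use the noise-weighted norm, in which the noise $\xi$ has the standard Gaussian density $\mathcal G$. An event is detected if $d$ lies in a set $\mathcal D$, which may be any set of positive measure. The catalog then consists of $n$ independent draws from [12]

$$
P(d)=\alpha^{-1}\,\mathbf 1_{\mathcal D}(d)\,\mathrm E[\mathcal G(d-s)], \tag{3}
$$

where $\alpha$ is the detection probability. We hold the network fixed, so our results do not rely on Earth's rotation.

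## III. Data

The only empirical input is the network geometry in Table I.

**Table I.** Arm directions in Earth-fixed coordinates [13].

| Detector | $\hat X$ | $\hat Y$ |
|---|---|---|
| Hanford | $(-0.224,\ 0.800,\ 0.557)$ | $(-0.914,\ 0.026,\ -0.405)$ |
| Livingston | $(-0.955,\ -0.142,\ -0.262)$ | $(0.298,\ -0.488,\ -0.821)$ |
| Virgo | $(-0.700,\ 0.208,\ 0.683)$ | $(-0.054,\ -0.969,\ 0.241)$ |

We call a pair of detectors *asymmetric* if $D_1\neq\pm D_2$ and there is no rotation $R\neq1$ such that

$$
R\vec b=\pm\vec b,\qquad RD_1R^T=\sigma D_1,\qquad RD_2R^T=\sigma D_2, \tag{4}
$$

with a common sign $\sigma$.

The LIGO pair is asymmetric. In the frame of the Hanford arms, the Livingston zenith is $(-0.40,-0.22,0.89)$, so the two zeniths are neither parallel nor perpendicular. A rotation obeying Eq. (4) preserves both zenith axes, and must therefore be the half-turn about their common normal. This half-turn maps $D_1$ to $\pm D_1$ only if the normal lies along an arm or a bisector of the arms. It actually lies $28^\circ$ from an arm.

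We call three detectors *resolving* if their sites are not collinear, their tensors are linearly independent, and detectors 1 and 2 form an asymmetric pair. LIGO-Virgo is resolving. The $(xx,yy,xy)$ components of $2D_a$ are $(-0.785,0.639,-0.155)$, $(0.823,-0.218,0.280)$ and $(0.488,-0.896,-0.198)$, with determinant $0.06\neq0$.

## IV. Results

### A. Two detectors determine both distributions

**Theorem 1.** *If a network contains an asymmetric pair, any two populations $(p_N,p_J,\mu)$ with the same distribution of detected data have the same $p_N$ and the same $p_J$. For a two-detector network, asymmetry is also necessary.*

We prove sufficiency here and necessity in Appendix A.

*Step 1: removing noise and selection.* The function $\mathrm E[\mathcal G(d-s)]$ is real analytic in $d$ and integrates to one. Its values on $\mathcal D$, known up to a constant, therefore fix it everywhere. The Fourier transform of $\mathcal G$ has no zeros, so the distribution of $s$ is fixed as well.

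By Eq. (1),

$$
\frac{s_1(f)}{s_2(f)}=z\,e^{-2\pi if|\vec b|\cos\theta},\qquad
z=\frac{F_1+F_1^*u}{F_2+F_2^*u},\qquad u=\tan^4\tfrac\iota2\,e^{4i\psi}, \tag{5}
$$

where $\theta$ is the angle between $\hat N$ and $\vec b$. The ratios at $f_1$ and $f_2$ give $\theta$ and $z$. The catalog distribution thus determines the joint distribution of $(\theta,z)$, which does not involve $\mu$.

*Step 2: the density of $(\theta,z)$.* Put $w(\hat N)=F_1/F_2$, $a=|z-w|$ and $a'=|z-w^*|$. Inverting Eq. (5) gives

$$
|u|=a/a',\qquad |du/dz|=|w-w^*|/a'^2 .
$$

The map $\hat J\mapsto u$ is four-to-one. The preimages are related by quarter-turns about $\hat N$, and an overbar will denote the average over them. Since $u$ is the fourth power of the stereographic coordinate of $\hat J$, the measure $p_J\,d\Omega_J$ maps to

$$
\bar p_J\,|u|^{-3/2}(1+|u|^{1/2})^{-2}\,d^2u .
$$

The density of $(\theta,z)$ relative to $\sin\theta\,d\theta\,d^2z$ is therefore

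$$
\Pi(\theta,z)=\frac1{16\pi^2}\int_0^{2\pi}\!d\phi\;p_N\,\bar p_J\,K,\qquad
K=\frac{|w-w^*|^2}{a'^4\,|u|^{3/2}(1+|u|^{1/2})^2}, \tag{6}
$$

where $\phi$ is the azimuth of $\hat N$ about $\vec b$. Because $|w-w^*|\le a+a'$, we have $K\le(a+a')/(aa')^{3/2}$. Thus $K$ is singular only where $w=z$ or $w^*=z$. The next lemma, proved in Appendix A, shows that these singularities occur at distinct time delays.

**Lemma 1.** *For an asymmetric pair, $w$ is a nonconstant rational map of the sphere. For almost every $z$, the solutions of $w=z$ are simple and lie off the baseline axis. The solutions of $w=z$ and of $w^*=z$ all have different values of $\theta$.*

*Step 3: the caustic.* Fix such a nonreal $z$, and let $\hat N_0=(\theta_0,\phi_0)$ solve $w=z$. Let $\varrho$ be the angle between $\hat N$ and $\hat N_0$, and put $\beta=|z-z^*|$. Since $w$ is conformal at $\hat N_0$,

$$
|u|=\gamma\varrho\,[1+O(\varrho)],\qquad K=\beta^{-2}|u|^{-3/2}\big[1-2|u|^{1/2}+O(\varrho)\big],
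$$

where $\gamma>0$ depends only on $\hat N_0$ and the detectors.

The four preimages of $u$ form a square centered on $\hat N$, at angular distance $\iota$ from it, with $\iota^2/4=|u|^{1/2}+O(|u|)$. Averaging the Taylor expansion of $p_J$ over this square gives

$$
\bar p_J=p_J(\hat N_0)+|u|^{1/2}\,\nabla^2p_J(\hat N_0)+o(\varrho^{1/2}). \tag{7}
$$

With all densities on the right evaluated at $\hat N_0$, the integrand of Eq. (6) is

$$
p_N\bar p_JK=\frac{p_N}{\beta^2}\left[\frac{p_J}{(\gamma\varrho)^{3/2}}+\frac{\nabla^2p_J-2p_J}{\gamma\varrho}\right]+o(\varrho^{-1}).
$$

On the ring $\theta=\theta_0+\delta$ we have $\varrho^2=(\delta^2+y^2)[1+O(\varrho)]$, with $y=(\phi-\phi_0)\sin\theta_0$. Over a fixed interval around $y=0$,

$$
\int\frac{dy}{(\delta^2+y^2)^{3/4}}=\frac{B}{|\delta|^{1/2}}+O(1),\qquad
\int\frac{dy}{(\delta^2+y^2)^{1/2}}=2\ln\frac1{|\delta|}+O(1),
$$

where $B=\int_{-\infty}^{\infty}(1+t^2)^{-3/4}dt$. By Lemma 1, the rest of the ring contributes $O(1)$. Hence, as $\delta\to0$,

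$$
16\pi^2\beta^2\sin\theta_0\;\Pi(\theta_0+\delta,z)
=\frac{B\,p_Np_J}{\gamma^{3/2}|\delta|^{1/2}}
+\frac{2p_N(\nabla^2p_J-2p_J)}{\gamma}\ln\frac1{|\delta|}
+o\!\left(\ln\frac1{|\delta|}\right). \tag{8}
$$

*Step 4: inversion.* Two populations with the same data have the same $\Pi$ almost everywhere. They therefore share both coefficients in Eq. (8) for a dense set of $\hat N_0$. By continuity, they share the functions $p_Np_J$ and $p_N\nabla^2p_J$, and so also $\nabla^2p_J/p_J$.

Write the second orientation density as $\kappa p_J$. Then $\nabla\cdot(p_J^2\nabla\kappa)=0$. Multiplying by $\kappa$ and integrating over the sphere gives $\nabla\kappa=0$, and normalization gives $\kappa=1$. The product $p_Np_J$ then fixes $p_N$. ∎

### B. Population-independent inference

The caustic need not be resolved in practice. Once uniqueness is known, the ordinary likelihood $\mathcal L_n=\prod_iP(d_i)$ suffices.

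Let $\Theta$ be a class of populations defined by fixed bounds. The densities are bounded below. The function $p_N$ with its first derivatives, and $p_J$ with its first and second derivatives, are uniformly bounded and Lipschitz. The distribution $\mu$ is any one allowed by Sec. II B on a fixed compact set of waveforms with $h(f_1)h(f_2)\ne0$.

Let $Z_n$ be the Bayesian evidence under any prior of full support on $\Theta$. Following the likelihood-ratio construction of Ref. [14], define

$$
\mathcal C_n=\Big\{(p_N,p_J):\ \max_\mu\mathcal L_n(p_N,p_J,\mu)>\epsilon Z_n\Big\}. \tag{9}
$$

**Corollary.** *Suppose that the network contains an asymmetric pair.*

*(i) For every true population in $\Theta$, with probability at least $1-\epsilon$ the region $\mathcal C_n$ contains the true densities for all $n$ at once. Almost surely, it shrinks uniformly to them.*

*(ii) At isotropy, every finite set of multipoles of $p_N$ and $p_J$ has a nonsingular Fisher matrix. This remains so after fitting finitely many parameters of $\mu$ with bounded scores.*

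The proof is in Appendix B. Rejecting isotropy when $(1,1)\notin\mathcal C_n$ gives a test with false-alarm probability at most $\epsilon$, whatever $\mu$ is. The test eventually detects every anisotropy in $\Theta$, including those without a dipole.

### C. Optimal precision

Perturb isotropy to $p_J=1+g$, and write $\|g\|^2=\int g^2d\Omega/4\pi$. Other parameters, such as sky multipoles or the slope of the mass distribution, may be fitted simultaneously. We represent them by a fixed finite-dimensional space $\mathcal K$ of bounded relative perturbations $k(\hat N,h)$ of the population. This space contains the constants, and its elements do not depend on the overall phase of $h$.

The score of a perturbation is its posterior mean, up to a constant. The Fisher information per detection that remains for $g$ is thus

$$
I(g)=\min_{k\in\mathcal K}\ \alpha^{-1}\,\mathrm E\Big[\mathbf 1_{\mathcal D}\,\big(\mathrm E[g+k\mid d]\big)^2\Big], \tag{10}
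$$

with expectations taken at isotropy.

**Theorem 2.** *Assume Eq. (2), and let $L\ge1$.*

*(a) For any network, $I(g)\le CL^{-3}\|g\|^2$ if $g$ contains only degrees $\ell\ge L$.*

*(b) For a resolving network that detects all sufficiently loud data, $I(g)\ge cL^{-3}\|g\|^2$ if $g$ contains only degrees $1\le\ell\le L$.*

For LIGO-Virgo, the Cramér–Rao error on every normalized harmonic of degree $\ell$ therefore lies between two constant multiples of

$$
\ell^{3/2}/\sqrt n. \tag{11}
$$

This holds even if all lower degrees are fitted too. The exponent arises because degree $\ell$ is measured by events with signal-to-noise ratio of order $\ell$ or more, which make up a fraction of order $\ell^{-3}$. Appendix C gives the proof, which also yields an optimal estimator of the whole map.

**Theorem 3.** *Under the assumptions of Theorem 2(b), let $p_N=1$ and let $\mu$ be known. Fix $r>1$ and $S>1$. Let $\mathcal S$ be the set of densities whose degree-$\ell$ parts satisfy $\sum_\ell(1+\ell)^{2r}\|p_{J,\ell}\|^2\le S^2$. Then, for large $n$,*

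$$
c\,n^{-2r/(2r+5)}\le\inf_{\hat p}\,\sup_{p_J\in\mathcal S}\mathrm E\|\hat p-p_J\|^2\le C\,n^{-2r/(2r+5)} . \tag{12}
$$

The estimator and the proof are in Appendix D. The rate is polynomial although the noise is Gaussian. It equals the rate for spherical deconvolution with a kernel whose coefficients fall as $\ell^{-3/2}$ [15].

## V. Validation

### A. Analytic checks

The kernel in Eq. (6) is correctly normalized, since

$$
\int K\,d^2z=2\pi\int_0^\infty x^{-1/2}(1+x^{1/2})^{-2}dx=4\pi .
$$

For the dipole of Ref. [1], the fourfold average is exactly

$$
\bar p_J=1+(\vec v_J\cdot\hat N)\,\frac{1-|u|^{1/2}}{1+|u|^{1/2}} .
$$

Expanding this reproduces Eq. (7), because $\nabla^2(\vec v_J\cdot\hat J)=-2\vec v_J\cdot\hat J$.

Both terms in Eq. (8) are needed for the inversion. To first order, the perturbation $p_N=1-g$, $p_J=1+g$ leaves the leading term unchanged, as an excess of face-on orbits compensates for a deficit of sources. It changes the logarithmic term in proportion to $\nabla^2g$, which is nonzero for every anisotropy.

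### B. Precession and higher modes

Step 1 uses the waveform model only to read $(\theta,z)$ from a noise-free signal. Sufficiency in Theorem 1 therefore holds for any model in which this is possible, with $z$ defined by Eq. (5) in terms of the angles of $\hat J$. It is enough that the signal determine $\hat N$ and determine $\hat J$ up to $\psi\to\psi+\pi$. For precessing binaries, $z$ is the ratio between detectors of the leading harmonic of Ref. [16].

We have not verified this condition for the IMRPhenomXPHM model used in Ref. [1]. Our unconditional statements concern Eq. (1).

## VI. Conclusion

Neither a dipolar model nor a fixed astrophysical population is needed to measure the alignment of BBHs. Within the signal model of Eq. (1), the two LIGO detectors determine the full distributions of orientation and location. With Virgo, orientation multipoles can be measured with error of order $\ell^{3/2}/\sqrt n$, and no network can improve this scaling.

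We have not tightened the numerical limits of Ref. [1], which would require applying Eq. (9) to a catalog. We have also not evaluated the constants in Theorems 2 and 3, and the optimal dependence on $\ell$ for two detectors remains open.

## Appendix A: Geometry of a detector pair

*Proof of Lemma 1.* Let $\zeta$ be the stereographic coordinate of $\hat N$ about $\vec b$. Then $m\propto(1-\zeta^2,\,i(1+\zeta^2),\,-2\zeta)$. Up to a common factor, each $F_a$ is therefore a quartic in $\zeta$, and this quartic determines the traceless tensor $D_a$ linearly. Since $D_1\ne\pm D_2$, the ratio $w$ is rational and nonconstant. Also $w(-\hat N)=w(\hat N)^*$.

We first show that

$$
w\circ R=w\ \text{ and }\ R\vec b=\pm\vec b\quad\Longrightarrow\quad R=1 . \tag{A1}
$$

If $\hat y_a,\hat y_a'$ bisect the arms, then $F_a=(\hat y_a\cdot m)(\hat y'_a\cdot m)$, with simple zeros at $\pm\hat y_a$ and $\pm\hat y_a'$. There are two cases.

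- If $F_1$ and $F_2$ share no zero, $R$ permutes the zeros of each. Hence $RD_aR^T=\pm D_a$, and invariance of $w$ makes the signs equal.
- Otherwise they share exactly one axis $\hat y$, and $w$ has degree two. Such a map has only one nontrivial symmetry. Here it is the half-turn about $\hat y$, which reverses both tensors.

In either case $R\neq1$ would satisfy Eq. (4), which proves Eq. (A1).

Now discard the null set of $z$ consisting of the real axis, the critical values of $w$, and the images of the poles and the equator. Near any other $z$, the solutions of $w=z$ are distinct holomorphic functions $\zeta_i(z)$, and the solutions of $w^*=z$ are their antipodes. Two of these points share a value of $\theta$ only if $|\zeta_j|=|\zeta_i|^{\pm1}$ for some $i\neq j$.

If this held on a set of positive measure, it would hold locally by analyticity. A holomorphic function of constant modulus is constant, so $\zeta_j=e^{i\varphi}\zeta_i^{\pm1}$. The map $\zeta\mapsto e^{i\varphi}\zeta^{\pm1}$ would then be a nontrivial rotation that preserves $w$ and the baseline axis, contradicting Eq. (A1). ∎

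*Necessity in Theorem 1.* Reversing $\hat J$ conjugates each $A_a$. If $D_1=\pm D_2$, this is a common change of phase, so $p_J(\hat J)$ and $p_J(-\hat J)$ give the same data.

Next suppose that $R$ obeys Eq. (4), with $R\vec b=\tau\vec b$ and $\tau=\pm1$. Let $(\hat X,\hat Y,\hat J)$ be a right-handed source frame. Up to a common orbital phase,

$$
A_a=D_a^{\rm TT}(\hat N):(\hat X+i\hat Y)(\hat X+i\hat Y), \tag{A2}
$$

where TT denotes the transverse-traceless projection. This follows because, for a suitable $\hat X$, the projection of $\hat X+i\hat Y$ on the sky is $\cos^2\frac\iota2\,e^{-i\psi}m-\sin^2\frac\iota2\,e^{i\psi}m^*$.

Equation (A2) is even in $\hat N$. The source $(\tau R\hat N,R\hat J)$ thus has the same delay as $(\hat N,\hat J)$, and the same amplitudes up to a common phase. The densities $(p_N\circ\tau R,\,p_J\circ R)$ cannot be distinguished from $(p_N,p_J)$. ∎

## Appendix B: Proof of the Corollary

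(i) Let $\vartheta_0$ be the true population. The ratio $Z_n/\mathcal L_n(\vartheta_0)$ is a nonnegative martingale of mean one. By Ville's maximal inequality, it ever reaches $1/\epsilon$ with probability at most $\epsilon$. This proves coverage.

The class $\Theta$ is compact under uniform convergence of the densities and weak convergence of $\mu$. Signals are bounded, so on $\mathcal D$ the function $\ln(P_\vartheta/P_{\vartheta_0})$ is continuous in $\vartheta$ and bounded by $C(1+|d|)$. The uniform strong law of large numbers gives

$$
n^{-1}\ln[\mathcal L_n(\vartheta)/\mathcal L_n(\vartheta_0)]\to-\mathrm{KL}(\vartheta)
$$

uniformly on $\Theta$, where the Kullback–Leibler divergence $\mathrm{KL}$ is continuous. Since the prior has full support, $n^{-1}\ln[Z_n/\mathcal L_n(\vartheta_0)]\to0$.

By Theorem 1 and compactness, $\mathrm{KL}$ is bounded away from zero on the populations whose densities lie at least a fixed distance from the truth. All such densities are eventually excluded from $\mathcal C_n$.

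(ii) Take zero-mean perturbations $g(\hat J)$, $k_1(\hat N)$ and $k_2(h)$, with $g$ and $k_1$ smooth. Suppose that their total score vanishes on $\mathcal D$. Step 1 also applies to signed measures, so the perturbation of the signal distribution is a multiple of that distribution. The multiple is zero because the perturbation has zero total mass.

The perturbation of $\Pi$ therefore vanishes. The function $k_2$ does not contribute to it. Equation (8) is bilinear in $(p_N,p_J)$ and was derived without using positivity, so it gives $k_1+g=0$ and $\nabla^2g=0$. Hence $g=k_1=0$. ∎

## Appendix C: Proof of Theorem 2

### 1. Upper bound on the information

Take $k=0$ and drop $\mathbf 1_{\mathcal D}$ in Eq. (10). By Jensen's inequality, we may also condition on $\hat N$ and $h$.

Write the source frame in Eq. (A2) as a uniformly distributed rotation. Let $\partial_1,\partial_2,\partial_3$ generate rotations, so that $\Delta=\sum_i\partial_i^2$ reduces to $\nabla^2$ on functions of $\hat J$. Equation (A2) gives $|\partial_is|,|\Delta s|\le C|h|$.

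Write $g=\nabla^2G$, with $\|G\|\le L^{-2}\|g\|$. Integrating by parts twice on the rotation group gives

$$
\mathrm E[g\mid d,\hat N,h]=\mathrm E[GW\mid d,\hat N,h],
$$

$$
W=\frac{\Delta\mathcal G(d-s)}{\mathcal G(d-s)}=\sum_i\big[(\xi\cdot\partial_is)^2-|\partial_is|^2\big]+\xi\cdot\Delta s .
$$

For each source, the noise average of $W^2$ is at most $C(1+|h|^4)$. Applying Jensen's inequality to $g$ and to $GW$ yields

$$
\mathrm E\big[(\mathrm E[g\mid d])^2\big]\le\|g\|^2\,\mathrm E\min\{1,\,CL^{-4}(1+|h|^4)\}\le CL^{-3}\|g\|^2 . \tag{C1}
$$

The last step uses $\mathrm E\min\{1,|h|^4/L^4\}=4L^{-4}\int_0^Lx^3\mu(|h|>x)\,dx\le CL^{-3}$. This proves (a).

### 2. Three preliminary facts

*Folding.* At fixed $\hat N$, the average $g\mapsto\bar g$ projects onto azimuthal orders divisible by four, as noted in Refs. [6,7]. The mean of this projector over $\hat N$ commutes with rotations. By Schur's lemma, it multiplies degree $\ell$ by $(2\lfloor\ell/4\rfloor+1)/(2\ell+1)\ge1/7$. Hence

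$$
\mathrm E[\bar g^2]\ge\|g\|^2/7 . \tag{C2}
$$

*Oscillation.* Let $o_\varrho(\hat J)$ be the supremum of $|g(\hat J')-g(\hat J)|$ over $\hat J'$ within an angle $\varrho$ of $\hat J$. If $g$ has degree at most $L$, then

$$
\|o_\varrho\|\le(e^{2\varrho L}-1)\|g\| . \tag{C3}
$$

To see this, expand a rotation in its exponential series. By Cauchy–Schwarz, the $j$th term is at most $(\varrho^j/j!)\big[\sum|\partial_{i_1}\cdots\partial_{i_j}g|^2\big]^{1/2}$. The mean of the bracket is $\langle g,(-\nabla^2)^jg\rangle\le(2L)^{2j}\|g\|^2$. Summing over $j\ge1$ gives Eq. (C3).

*Stable reconstruction.* Call $(\hat N,\hat J)$ regular if $\hat N\in U$ and $|\hat N\cdot\hat J|\notin\{0,1\}$, where $U$ is the set supplied by the following lemma. We consider only waveforms obeying the second condition in Eq. (2).

**Lemma 2.** *For a resolving network there is an open set $U$ of full measure with the following property. If $(\hat N,\hat J)$ lies in a compact set of regular pairs, then $|s|\ge c|h|$. Moreover, for any other source $(\hat N',\hat J',h')$,*

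$$
\angle(\hat N,\hat N')+\angle(\hat J,\hat J')+\min\Big\{1,\Big|\tfrac{|h'|}{|h|}-1\Big|\Big\}\le C\,\frac{|s-s'|}{|h|},
$$

*after a suitable number of quarter-turns of $\hat J'$ about $\hat N'$.*

*Proof.* Let $\vec F=(F_1,F_2,F_3)$. Let $\vec\nu(\hat N)$ be the real vector $i\vec F\times\vec F^*$ evaluated at the mirror image of $\hat N$ in the plane of the sites. Every source at that mirror position has $\vec\nu\cdot\vec A=0$.

We claim that $\vec\nu\cdot\vec F\ne0$ almost everywhere. The mirror image is $-R\hat N$, where $R$ is the half-turn about the normal to the plane. So $\vec\nu\cdot\vec F$ is proportional to $\det[\vec F(R\hat N),\vec F(R\hat N)^*,\vec F(\hat N)]$. After clearing denominators, the outer columns are polynomials in $\zeta$ and the middle column is a polynomial in $\zeta^*$.

If the determinant vanished identically, it would do so with $\zeta$ and $\zeta^*$ independent. The values of the middle column span $\mathbb C^3$, because the $D_a$ are independent. Thus $\vec F(R\hat N)\parallel\vec F(\hat N)$, which gives $w\circ R=w$ and contradicts Eq. (A1). The claim follows.

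Let $U$ be the set of $\hat N$ off the plane of the sites at which every $F_a\ne0$, $w$ is not real, and $\vec\nu\cdot\vec F\ne0$. At a regular pair $|u|\notin\{0,1,\infty\}$. Hence every $A_a\neq0$, which gives $|s|\ge c|h|$, and also $\vec\nu\cdot\vec A\neq0$.

Near such a signal, the source is recovered by smooth operations:

1. The ratios at $f_1$ and $f_2$ give the delays and the amplitude ratios.
2. The delays give $\hat N$ up to reflection, and $\vec\nu\cdot\vec A\ne0$ excludes the mirror solution.
3. Equation (5) gives $u$, whose fourth roots give $\hat J$.
4. The signal $s_1$ gives $h$ up to a phase.

By homogeneity and compactness, the stated bound holds uniformly when $|s-s'|/|h|$ is small. Otherwise it is trivial, because its left side is bounded. ∎

### 3. Lower bound on the information

The signal almost surely determines $\hat N$ and $h$ up to a phase, and hence determines $k$. By Step 1, $\mathbf 1_{\mathcal D}\mathrm E[k|d]=0$ only if $k=0$. Since $\mathcal K$ is finite dimensional, there is a $C_0$ such that $\|k\|_\infty>C_0\|g\|$ makes the root mean square of $\mathbf 1_{\mathcal D}\mathrm E[k|d]$ at least $2\|g\|$. For such $k$, the expectation in Eq. (10) is at least $\|g\|^2$. We may therefore assume $\|k\|_\infty\le C_0\|g\|$.

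Set $\delta=1/[28(1+C_0)]$. Choose a Lipschitz cutoff $\omega=\omega_1(\hat N)\,\omega_2(\hat N\cdot\hat J)$ with values in $[0,1]$. We take it to be supported on a compact set of regular pairs, with $\mathrm E[1-\omega\mid\hat J]\le\delta$ for every $\hat J$. Since $\omega$ is invariant under quarter-turns,

$$
\mathrm E[(1-\omega)\bar g^2]\le\mathrm E[(1-\omega)g^2]\le\delta\|g\|^2 .
$$

Let $x_*=ML$, with $M$ a large constant to be chosen. Let $\chi(h)$ rise linearly from 0 at $|h|=x_*$ to 1 at $|h|=2x_*$, and be constant outside this range. Then $Q=\mathrm E\chi$ is comparable to $x_*^{-3}$.

Define $t_g=\chi\,\omega\,\bar g$. Using Eq. (C2) and $\mathrm E[\bar g\mid\hat N]=0$, we find

$$
\mathrm E[t_gg]\ge Q(\tfrac17-\delta)\|g\|^2,\qquad
|\mathrm E[t_gk]|\le Q\delta\|k\|_\infty\|g\|,\qquad
\mathrm E[t_g^2]\le Q\|g\|^2 . \tag{C4}
$$

Now choose, measurably, a source whose signal $\hat s$ minimizes $|d-\hat s|$ to within one unit. Let $T_g(d)$ be $t_g$ evaluated at that source. It is linear in $g$. It vanishes outside $\mathcal D$ for large $M$, because $T_g\ne0$ requires $2|d|+1\ge|\hat s|\ge cx_*$.

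We have $|\hat s-s|\le\upsilon\equiv2|\xi|+1$. Both $T_g$ and $t_g$ thus vanish outside the event

$$
\mathcal E=\{|h|\ge cx_*\}\cup\{\upsilon\ge cx_*\}.
$$

This event is independent of $(\hat N,\hat J)$ and has probability at most $CQ$.

If $T_g$ or $t_g$ is nonzero, Lemma 2 applies with the corresponding source as reference. With $\varrho=C\upsilon/x_*$, it gives

$$
|T_g-t_g|\le\mathbf 1_{\mathcal E}\,\big(\varrho\,|\bar g|+\overline{o_\varrho}\big).
$$

Average first over $(\hat N,\hat J)$, using Eq. (C3). Then use the independence of $h$ and $\upsilon$, together with $\mathbf 1\{\upsilon\ge cx_*\}\le(\upsilon/cx_*)^3$. This yields

$$
\mathrm E(T_g-t_g)^2\le\|g\|^2\,\mathrm E\big[\mathbf 1_{\mathcal E}(e^{C\upsilon/M}-1)^2\big]
\le CQ\|g\|^2\,\mathrm E\big[\upsilon^3(e^{C\upsilon/M}-1)^2\big].
$$

The last expectation does not depend on $L$ and tends to zero as $M\to\infty$. By Cauchy–Schwarz on $\mathcal E$, we can therefore fix $M$ so that

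$$
|\mathrm E[(T_g-t_g)(g+k)]|\le\delta Q\|g\|(\|g\|+\|k\|_\infty)
$$

and $\mathrm E(T_g-t_g)^2\le Q\|g\|^2$. Combining these with Eq. (C4),

$$
\mathrm E[T_g(g+k)]\ge Q\|g\|^2/14,\qquad \mathrm E[T_g^2]\le4Q\|g\|^2 . \tag{C5}
$$

Since $T_g$ is a function of the detected data, a final use of Cauchy–Schwarz gives

$$
\mathrm E\big[\mathbf 1_{\mathcal D}(\mathrm E[g+k|d])^2\big]\ge\frac{(\mathrm E[T_g(g+k)])^2}{\mathrm E[T_g^2]}\ge\frac{Q\|g\|^2}{784}\ge cL^{-3}\|g\|^2 . \qquad∎
$$

## Appendix D: Proof of Theorem 3

*Upper bound.* We use a Galerkin estimator, as is standard in linear inverse problems [17]. Let $V_L$ be the functions of degree at most $L$, including constants. Define $\mathcal B(p,g)=\mathrm E[p(\hat J)T_g(d)]$, with the expectation taken at isotropy.

For $k=0$, the derivation of Eq. (C5) does not need $g$ to have zero mean. Using also that $T_g$ vanishes outside $\mathcal E$, we have for $g\in V_L$

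$$
\mathcal B(g,g)\ge Q\|g\|^2/14,\qquad|\mathcal B(p,g)|\le CQ\|p\|\,\|g\| .
$$

There is thus a unique $\hat q\in V_L$ satisfying the linear equations

$$
\mathcal B(\hat q,g)=\frac1n\sum_{i=1}^nT_g(d_i)\qquad\text{for all }g\in V_L . \tag{D1}
$$

The right side has mean $\mathcal B(q,g)$, where $q=p_J/\alpha$. On $\mathcal S$, the detection probability $\alpha$ is bounded below, and $p_J$ is bounded above because $r>1$. The variance of the right side is therefore at most $CQ\|g\|^2/n$.

Let $q_L$ be the projection of $q$ on $V_L$. Take $g=\hat q-q_L$ in Eq. (D1), and bound the random term by summing its variance over an orthonormal basis of $V_L$. This gives

$$
\mathrm E\|\hat q-q\|^2\le C\|q-q_L\|^2+\frac{C(L+1)^2}{nQ}\le C\left(L^{-2r}+\frac{L^5}{n}\right).
$$

Set $\hat p=\hat q/\max\{1,\int\hat q\,d\Omega/4\pi\}$. Since $q$ has mean $1/\alpha\ge1$, we have $\|\hat p-p_J\|\le(1+\|q\|)\|\hat q-q\|$. Choosing $L$ of order $n^{1/(2r+5)}$ proves the upper bound.

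*Lower bound.* Take $p_J=1+\varepsilon\sum\sigma_{\ell m}Y_{\ell m}$ with signs $\sigma_{\ell m}=\pm1$. The sum runs over the $3L^2$ real orthonormal harmonics with $L\le\ell<2L$. Choose $\varepsilon^2=cL^{-2r-2}$, with $c$ small enough that all these functions meet the Sobolev bound. The addition theorem gives $|p_J-1|\le2L\|p_J-1\|\le1/2$ for large $L$, so they lie in $\mathcal S$.

Relative to isotropy, the density of a detection is proportional to $\mathrm E[p_J|d]\in[1/2,3/2]$. By Eq. (C1), flipping one sign changes this density by a $\chi^2$ divergence of at most $C\varepsilon^2L^{-3}$. For $L$ of order $n^{1/(2r+5)}$, the divergence between the corresponding $n$-event catalogs is bounded.

Assouad's lemma states that, when neighboring sign patterns have bounded $\chi^2$ divergence, every estimator misidentifies a fixed fraction of the signs in expectation for some pattern [18, Theorem 2.12]. The squared error is thus at least $cL^2\varepsilon^2$, which is of order $n^{-2r/(2r+5)}$. ∎
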